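\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title{Winding number and extremal circular colorings\\ on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naserasr, Pujol and Wang proved that an unbalanced signed graph on the projective plane whose faces are positive $k$-cycles has circular chromatic number at least $\frac{2k}{k-2}$. We prove two converses.

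First, if all faces are positive, whatever their lengths, then this bound applied to a best subgraph is the exact value.

Second, for $k=3$ we remove every assumption on the faces. A signed simple projective-planar graph has circular chromatic number $6$, the largest possible value, if and only if it contains a switching of the all-negative $K_6$ or an unbalanced triangulation of the projective plane with positive faces. This property can be tested in polynomial time, which answers a question of the same authors.
\end{abstract}

\section{Introduction}

Youngs \cite{Y} showed that a non-bipartite quadrangulation of the projective plane is not $3$-colorable. Gimbel and Thomassen \cite{GT} then showed that a triangle-free projective-planar graph has no other obstruction to $3$-coloring. Youngs' theorem was refined to a gap theorem for the circular chromatic number $\chi_c$ (see \cite{DGMVZ}), and Naserasr, Pujol and Wang \cite{NPW} carried it over to signed graphs using winding numbers. They proved that a signed graph on the projective plane whose faces are positive $k$-cycles is balanced or has $\chi_c\ge\frac{2k}{k-2}$. For $k=3$ this gives infinitely many minimal signed simple projective-planar graphs with $\chi_c=6$. They asked for the complexity of deciding whether $\chi_c=6$ in this class.

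Strong upper bounds have appeared since then. Jafari \cite{J} bounded the circular flow number in terms of fractional tree packing, using a method of Alon, Buci\'c and Davies. Building on this, Naserasr \cite{N} proved that signed planar graphs of negative girth at least $\ell$ have $\chi_c<\frac{2\ell}{\ell-2}$. In particular, signed simple planar graphs have $\chi_c<6$; the value $5$ occurs \cite{WZ}. The method gives a strict inequality at $6$ when subgraphs on $n$ vertices have fewer than $3(n-1)$ edges. A triangulation of the projective plane has exactly that many edges, and this is the case left open.

We prove two results showing that the winding number obstruction of \cite{NPW} is essentially the only one.
\begin{itemize}
\item If all faces are positive and the signed graph is unbalanced, then $\chi_c=\frac{2k}{k-2}$, where $k$ is the minimum, over connected unbalanced subgraphs, of the length of a longest face (Theorem~\ref{thm:exact}). For ordinary graphs with even faces, a formula of this kind is due to Goddyn and Verdian-Rizi \cite{GV}, and we claim no novelty for that case.
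\item For arbitrary signatures and faces, a signed simple projective-planar graph has $\chi_c=6$ exactly when it contains a switching of $(K_6,-)$ or an unbalanced triangulation with positive faces (Theorem~\ref{thm:main}). The triangulation may require an embedding different from the given one. The question of \cite{NPW} therefore has a polynomial-time solution (Corollary~\ref{cor:alg}).
\end{itemize}
The second result is the main one. Its proof analyzes the equality case of the energy argument of \cite{J,N}. In a minimal graph with $\chi_c=6$ there is a family of minimum-energy colorings, each with a single tight cycle, and this cycle can be moved throughout the graph. Averaging over the family determines the graph.

Section~\ref{sec:general} sets up the energy argument, and Section~\ref{sec:positive} treats positive faces. Minimal graphs with $\chi_c=6$ are studied in Section~\ref{sec:critical} and classified in Section~\ref{sec:six}.

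\subsection{Signed graphs}

Graphs are finite and loopless. A signed graph $\widehat G=(G,\sigma)$ has a sign on each edge, and the sign of a closed walk is the product of the signs of its edges. It is \emph{balanced} if all cycles are positive. Two signatures are \emph{switching equivalent} if they give every cycle the same sign. The all-negative signature is written $(G,-)$.

Put $s(e)=0$ for a positive edge and $s(e)=\frac12$ for a negative edge. With the circle scaled to $\R/\Z$, a \emph{circular $r$-coloring} is a map $\phi:V(G)\to\R/\Z$ such that
\[
\dist\bigl(\phi(v)-\phi(u)-s(uv),\Z\bigr)\le \tfrac12-\tfrac1r\qquad\text{for every edge }uv .
\]
The least such $r\geq 2$ is $\chi_c(\widehat G)$. This is the parameter of \cite{NWZ} with the sign convention of \cite{NPW}. It is invariant under switching, and $\chi_c(G,-)=\chi_c(G)$.

We use the following facts about the projective plane \cite{MT}. A cycle is either contractible, and then bounds a disc, or one-sided. A connected graph containing a one-sided cycle is $2$-cell embedded, and its faces together with that cycle generate its cycle space. A simple graph on $n\ge2$ vertices has at most $3(n-1)$ edges, with equality exactly for triangulations.

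\subsection{Winding number}

Each edge gives two \emph{arcs} $e$ and $\bar e$. A \emph{form} is a real function $x$ on arcs with $x(\bar e)=-x(e)$. For a directed walk $W$, let $x(W)$ be the sum of $x$ over its arcs. A function $p$ on vertices gives the \emph{exact} form $dp(uv)=p(v)-p(u)$. A form is \emph{admissible} if $x(C)\in\Z$ for positive cycles $C$ and $x(C)\in\frac12+\Z$ for negative ones.

Given a coloring, let $x(uv)$ be the representative of $\phi(v)-\phi(u)-s(uv)$ of least absolute value. Then $x$ is admissible, and $x(C)$ is the winding number of the shortest extension in \cite{NPW}. Conversely, summing $x+s$ along paths turns an admissible form into a coloring. This gives the following standard fact.

\begin{observation}\label{obs:form}
$\chi_c(\widehat G)\le r$ if and only if there is an admissible form with $\max|x|\le\frac12-\frac1r$.
\end{observation}

\section{General setting}\label{sec:general}

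Call a weighting $\alpha:E(G)\to[0,1]$ \emph{sparse} if $\alpha(E(H))\le|V(H)|-1$ for every nonempty subgraph $H$. Let $G$ be connected. By Edmonds' theorem \cite{E}, the spanning tree polytope consists of the sparse weightings of total weight $|V(G)|-1$, and every sparse weighting is dominated by one of these.

Suppose $\alpha$ is in the relative interior of this polytope. Then there are conductances $\gamma_e>0$ such that a random spanning tree $B$, chosen with probability proportional to $\prod_{e\in B}\gamma_e$, contains each edge $e$ with probability $\alpha_e$ \cite{AGMOS}. By Kirchhoff's formula, $\alpha_e$ is $\gamma_e$ times the effective resistance across $e$.

Define the \emph{energy} $\cE(x)=\sum_{e\in E(G)}\gamma_e x(e)^2$, with its associated inner product. A form is \emph{harmonic} if it is orthogonal to all exact forms, that is, if $\sum\gamma_e x(e)=0$ over the arcs leaving each vertex.

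For an arc $e=uv$, let $\one_e$ be the form equal to $1$ on $e$ and $0$ on other edges. Write $\one_e=\pi_e+dh_e$ with $\pi_e$ harmonic. Here $h_e$ is the potential of a current of size $\gamma_e$ from $v$ to $u$, so $\pi_e(e)=1-\alpha_e$. For harmonic $x$ we have $\langle x,\pi_e\rangle=\gamma_ex(e)$, and hence
\begin{equation}\label{eq:flip}
\cE(x-\pi_e)-\cE(x)=\gamma_e\bigl(1-\alpha_e-2x(e)\bigr).
\end{equation}

The next lemma is the approximation principle of \cite{J}. The weighted statement and the electrical proof are those given for flows in \cite{N}, transposed to colorings.

\begin{lemma}\label{lem:approx}
If $\alpha$ is sparse and $y$ is a form, then there is $p:V(G)\to\R$ such that $\dist(dp(e)-y(e),\Z)\le\frac{1-\alpha_e}2$ for every arc $e$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected and that $\alpha$ is in the spanning tree polytope. By compactness of $(\R/\Z)^{V(G)}$, we may assume it is in the relative interior. Minimize $\cE(x)$ over the forms $x$ that differ from $y$ by an exact form plus an integer form. A minimizer is harmonic, and each $x-\pi_e$ is a competitor. By \eqref{eq:flip}, $x(e)\le\frac{1-\alpha_e}2$ for every arc.
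\end{proof}

Taking $y\equiv s\pmod 1$ and $\alpha$ constant gives the following.

\begin{corollary}\label{cor:arb}
If $\rho\ge1$ and $|E(H)|\le\rho(|V(H)|-1)$ for every nonempty subgraph $H$, then $\chi_c(\widehat G)\le2\rho$.
\end{corollary}

\begin{lemma}\label{lem:triangle}
Suppose $\widehat G$ is the union of a subgraph $H$ and a simple planar subgraph $D$ that intersect exactly in a triangle $abc$. If $\chi_c(H)<6$, then $\chi_c(\widehat G)<6$.
\end{lemma}

\begin{proof}
Let $\phi$ be a circular $r$-coloring of $H$ with $r<6$, and let $0<\varepsilon<\frac13$. On $D$ put $\alpha_{ab}=\alpha_{bc}=1-\varepsilon$ and $\alpha_{ca}=0$. Give all other edges weight $\frac13+\varepsilon/|E(D)|$.

This weighting is sparse. Indeed, consider a vertex set consisting of $j$ vertices of the triangle and $t\ge1$ others. It spans at most $3t$ edges outside the triangle if $j=3$, and at most $3t-1$ if $j=2$. If $j\le1$ and $t+j\geq 2$, it spans fewer than $3(t+j-1)$ edges.

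Apply Lemma~\ref{lem:approx} to $D$ with $y\equiv d\phi$ on the triangle and $y\equiv s$ elsewhere. Normalize $p(b)=\phi(b)$. Then $p(a)$ and $p(c)$ are within $\varepsilon/2$ of $\phi(a)$ and $\phi(c)$. For small $\varepsilon$, using $p$ on $D$ and $\phi$ elsewhere makes every edge distance smaller than $\frac13$.
\end{proof}

\section{Positive faces}\label{sec:positive}

In this section parallel edges are allowed, and faces are closed walks of arbitrary lengths.

\begin{theorem}\label{thm:exact}
Let $\widehat G$ be an unbalanced signed graph, $2$-cell embedded in the projective plane with all faces positive. Let $k$ be the least integer such that some connected unbalanced subgraph has all its faces of length at most $k$. Then
\[
\chi_c(\widehat G)=\frac{2k}{k-2},
\]
and $k$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
The negative cycles are exactly the one-sided ones. The lower bound is the obstruction of \cite{NPW}. Suppose that an admissible form $x$ has $\max|x|<1/k$. In a subgraph attaining $k$, the value of $x$ on each face is an integer of absolute value less than $1$, so it is $0$. Twice a one-sided cycle $C$ of that subgraph is a sum of directed faces. Hence $x(C)=0$, a contradiction.

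For the upper bound, lift $G$ to its double cover $\widetilde G$ on the sphere, and let $\tau$ be the antipodal map. For a set $X$ of faces of $\widetilde G$, let $d(X)$ count the edges between a face in $X$ and a face outside $X$. Put
\[
\ell=\max_F\ \min\{d(X):F\in X,\ \tau F\notin X\},
\]
and let $F$ attain the maximum. A maximum flow from $F$ to $\tau F$ in the dual graph gives a form $y$ on $\widetilde G$ with $\max|y|\le1$. Its value on a clockwise face boundary is $\ell$ for $F$, $-\ell$ for $\tau F$, and $0$ otherwise.

As $\tau$ reverses orientation, $y\circ\tau$ has the same properties. Thus $(y+y\circ\tau)/2\ell$ descends to a form $x$ on $G$ with $\max|x|\le1/\ell$. A contractible cycle lifts to a cycle, so its value is an integer. The preimage of a one-sided cycle is a $\tau$-invariant cycle, which separates $F$ from $\tau F$, so its value is $\pm\frac12$. Hence $x$ is admissible. It remains to show $k\le\ell$; the lower bound then forces $k=\ell$, which is computed by maximum flows.

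Call a set $X$ of faces \emph{small} if $d(X)\le\ell$ and $X\cap\tau X=\emptyset$. We use the inequality
\[
d(X\setminus Z)+d(Z\setminus X)\le d(X)+d(Z).
\]
Taking $Z=\tau X$ shows that $X\setminus\tau X$ is small whenever $d(X)\le\ell$. So the faces have a $\tau$-invariant cover by small sets. Choose one with minimum total size. If two members $X,Z$ meet, we may assume $d(X\setminus Z)\le\ell$. Replacing $X$ and $\tau X$ by $X\setminus Z$ and $\tau(X\setminus Z)$ then gives a smaller cover. So the cover is a partition. Split each part into its components in the dual graph; these are still small.

The edges between different parts project to a subgraph $H$ of $G$. Each face of $H$ lifts to two distinct parts. Hence it contains no one-sided curve and has total boundary length at most $\ell$. It follows that $H$ has a one-sided cycle. The component of $H$ containing this cycle is unbalanced, and its faces have length at most $\ell$.
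\end{proof}

Thus, when all faces are positive, the only possible values are $2$ and $6,4,\frac{10}3,3,\frac{14}5,\dots$, and every interval between consecutive values is a gap.

\section{Critical signed graphs}\label{sec:critical}

A signed simple graph embedded in the projective plane is \emph{critical} if it has $\chi_c\ge6$ while every proper subgraph has $\chi_c<6$. From here until Theorem~\ref{thm:main}, $\widehat G$ is critical and has $n$ vertices. A \emph{triangle} is any $3$-cycle, and a triangle bounding a face is called a \emph{face}.

\subsection{Connectivity}

\begin{lemma}\label{lem:conn}
The graph $G$ is a triangulation, and every contractible triangle is a face. Every proper subgraph $H$ with an edge has $|E(H)|<3(|V(H)|-1)$. Moreover, $G$ is $4$-connected, and $G-V(T)$ is $2$-connected for every face $T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:triangle}, no contractible triangle has a vertex inside its disc. So any subgraph that is a triangulation equals $G$. Such a subgraph exists, since otherwise Corollary~\ref{cor:arb} applies with some $\rho<3$. This proves the first two sentences, and gives $n\ge6$.

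Let $U$ be a set of at most three vertices, or $V(T)$ together with one more vertex. Suppose $G-U$ is disconnected. Let $\mathcal F$ be the set of faces meeting one of its components. The sum $Z$ of these faces modulo $2$ is a null-homologous even subgraph of $G[U]$. Either $Z$ or, in the second case, $Z+T$ is empty or a contractible triangle. So $Z$ is a sum of faces with all their vertices in $U$. Two sets of faces with the same sum are equal or complementary. But both $\mathcal F$ and its complement contain a face with a vertex outside $U$, a contradiction.
\end{proof}

Fix a face $T$ and put $G'=G-V(T)$. A cycle $W$ of $G'$ is \emph{remote} if it is induced and $G-V(W)$ is connected. Every triangle of $G'$ is remote. The next proof adapts the usual argument for Tutte's theorem on peripheral cycles \cite{T}.

\begin{lemma}\label{lem:remote}
Every edge of $G'$ lies on a remote cycle. Any two remote cycles are joined by a sequence of remote cycles in which consecutive ones share an edge.
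\end{lemma}

\begin{proof}
We show that every cycle $Z$ of $G'$ is a sum of remote cycles modulo $2$. We use downward induction on the order of the component $A$ of $G-V(Z)$ that contains $T$.

Suppose $Z$ is not remote. We find a path $P$ that avoids $A$ and meets $Z$ exactly in its ends, such that both segments of $Z$ between these ends have an inner vertex with a neighbor in $A$. If every vertex of $Z$ has a neighbor in $A$, take a chord, or a path through another component with nonconsecutive ends. The latter is possible because that component has at least four neighbors on $Z$. Otherwise, let $Q$ be a maximal subpath of $Z$ with no neighbor in $A$, and let $p,q$ be the two vertices of $Z$ next to it. A path from $Q$ to $A$ in $G-\{p,q\}$ contains a suitable $P$.

Now $Z$ is the sum of the two cycles of $Z\cup P$ through $P$. Each avoids $A$ and misses a neighbor of $A$, so induction applies.

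Finally, in the $2$-connected graph $G'$, any two edges lie on a common cycle. A cycle is not the union of two edge-disjoint nonempty even subgraphs. Both assertions follow.
\end{proof}

\subsection{Tight cycles}

By Lemma~\ref{lem:conn}, the constant weighting $\alpha=\frac13$ lies in the relative interior of the spanning tree polytope. Fix the corresponding conductances. For $e=uv$, the maximum principle and $2$-connectivity give $h_e(u)<h_e(z)<h_e(v)$ for all $z\ne u,v$. Also, the sum of $\one_e$ over the arcs entering a vertex is exact. Thus
\begin{equation}\label{eq:pi}
\pi_e(e)=\tfrac23,\qquad \sum_{e\text{ entering }v}\pi_e=0,\qquad \pi_e(f)<0\ \text{ if $e\neq f$ share a head or a tail.}
\end{equation}

A \emph{minimizer} is an admissible form of minimum energy. Minimizers are harmonic, and there are finitely many. By \eqref{eq:flip}, a minimizer $x$ has $x(e)\le\frac13$ on every arc. Call $e$ \emph{tight} if $x(e)=\frac13$. In that case
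\[
x^e=x-\pi_e
\]
is again a minimizer, in which $\bar e$ is tight. We say that $x^e$ is obtained by \emph{flipping} $e$. A flip of $e$ lowers the value of each directed cycle through $e$ by $1$. It preserves the values of cycles not using that edge.

Every minimizer has a \emph{tight cycle}, that is, a directed cycle of tight arcs. Otherwise we could choose $p$ increasing along tight arcs, and $x-\varepsilon\,dp$ would show that $\chi_c<6$. A tight cycle $C$ has value $|C|/3\in\frac12\Z$. So its length is divisible by $3$, and it is positive.

Let $\cS$ be the set of minimizers with the fewest tight cycles, and call its members \emph{states}. Clearly $-\cS=\cS$.

\begin{lemma}\label{lem:ring}
Each state $x$ has exactly one tight cycle $C_x$. If $e\in C_x$, then $x^e$ is a state and $\bar e\in C_{x^e}$. If $v\in V(C_x)$ and we repeatedly flip the tight arc entering $v$, then we return to $x$ after flipping each arc entering $v$ exactly once.
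\end{lemma}

\begin{proof}
If $e\neq f$ are tight in $x$, then $x^e(f)\le\frac13$ gives $\pi_e(f)\ge0$. By \eqref{eq:pi}, no two tight arcs share a head or a tail. So tight cycles are vertex-disjoint.

Let $e$ be tight and let $C$ be a tight cycle avoiding $e$. The numbers $\pi_e(f)$, $f\in C$, are nonnegative and sum to $0$. So $C$ stays tight in $x^e$. By symmetry, the tight cycles of $x$ avoiding $e$ are exactly the tight cycles of $x^e$ avoiding $\bar e$. If $x$ is a state and $e$ is on a tight cycle, minimality now shows that $x^e$ is a state and that $\bar e$ is on one of its tight cycles.

The flipping at $v$ can therefore be continued indefinitely. Let $e_1,e_2,\dots$ be the flipped arcs, and let $e_i=e_j$, $i<j$, be the first repetition. The flips of $e_{i+1},\dots,e_{j-1}$ raise the value on $e_i$ from $-\frac13$ to $\frac13$. By \eqref{eq:pi}, each other arc entering $v$ raises it by a positive amount, and these amounts sum to $\frac23$. So $e_i,\dots,e_{j-1}$ are all the arcs entering $v$. Hence $i=1$, and we have returned to $x$.

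During this process the moving tight cycle visits every neighbor of $v$. It can therefore be moved to any vertex of $G$. A second tight cycle would remain tight and disjoint from it throughout, which is impossible.
\end{proof}

Call the cyclic sequence of states in Lemma~\ref{lem:ring} a \emph{ring at $v$}, and put $\cS_e=\{x\in\cS:e\in C_x\}$. The rings at $v$ are disjoint, and each contains one member of $\cS_e$ for every arc $e$ entering $v$. Flipping $e$ is a bijection from $\cS_e$ to $\cS_{\bar e}$. So all the sets $\cS_e$ have the same size $M\geq1$.

\begin{observation}\label{obs:tri}
Let $X$ be a directed triangle and $x$ a state.
\begin{enumerate}
\item[(a)] If $X$ is positive, then $x(X)=0$ unless $C_x$ is $X$ or its reverse $\bar X$. If $e\in X\cap C_x$, then exactly one of $C_x=X$ and $C_{x^e}=\bar X$ holds. In particular, each edge lies in at most two positive triangles.
\item[(b)] If $X$ is negative, then $x(X)=\pm\frac12$, and $x(X)=\frac12$ when $C_x$ contains an arc of $X$. If $e,\bar e\notin X$, then each of the two values is taken by $M/2$ members of $\cS_e$.
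\end{enumerate}
\end{observation}

\begin{proof}
We have $|x(X)|\le1$, and $x(X)\ge-\frac13$ if an arc of $X$ is tight. For the last assertion, use the involution $x\mapsto -x^e$ of $\cS_e$.
\end{proof}

The next identity counts the states with prescribed winding numbers on a subgraph.

\begin{lemma}\label{lem:count}
Let $H$ be a subgraph with $\kappa$ components. Suppose that the multigraph $G/H$, obtained by contracting each component, has no loop and no cutvertex. Let $y$ be a form on $H$, and let $\mathcal K$ be the set of states agreeing with $y$ on all cycles of $H$. Put $n_e=|\mathcal K\cap\cS_e|$. Then $n_e$ has the same value $N$ on all arcs outside $H$, and
\[
N\Bigl(|V(H)|-\kappa-\tfrac13|E(H)|\Bigr)=\sum_{e\text{ arc of }H}n_e\bigl(\tfrac13-y(e)\bigr).
\]
\end{lemma}

\begin{proof}
Flips outside $H$ preserve $\mathcal K$, so $n_e=n_{\bar e}$ there. Fix a spanning tree $B$ of $G/H$. For $x\in\mathcal K$, let $\hat x$ be the unique form that differs from $x$ by an exact form, equals $y$ on $H$, and vanishes on $B$. Then
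\[
\sum_{e\in C_x}\bigl(\hat x(e)-\tfrac13\bigr)=0 .
\]
Sum this over $x\in\mathcal K$. For $e$ outside $H$, pair the term of $(x,e)$ with that of $(x^e,\bar e)$. If $e$ is in $B$, the pair contributes $-\frac23$. Otherwise $\widehat{x^e}=\hat x-\one_e$, and the pair contributes $\frac13$. Thus
\[
\tfrac13\sum_{e\in E(G/H)}n_e-\sum_{e\in B}n_e=\sum_{e\text{ arc of }H}n_e\bigl(\tfrac13-y(e)\bigr).
\]
The right side does not depend on $B$. For any two edges of $G/H$ there are two spanning trees differing exactly in those edges. So $n_e$ is constant on $G/H$. Substituting $|E(G)|=3(n-1)$ gives the formula.
\end{proof}

\subsection{Negative faces}

Let $T=abc$ be a negative face, directed $a\to b\to c\to a$. Put $G'=G-V(T)$ and
\[
\cL=\{x\in\cS:x(T)=\tfrac12\}.
\]
For an arc $e$ outside $T$, let $m_e$ be the average of $x-\frac12\pi_e$ over the $M/2$ states $x\in\cL\cap\cS_e$. Then $m_e=m_{\bar e}$ and $m_e(e)=0$.

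A ring at a vertex $z$ of $G'$ lies entirely in $\cL$ or entirely outside it. Let $i,j,k$ be distinct neighbors of $z$. Assign $+1$ to a ring if it flips $iz,jz,kz$ in this cyclic order, and $-1$ otherwise. Let $o_z(i,j,k)$ be the average of these signs over the rings in $\cL$. Following a ring from $iz$ to $jz$, and adding $\frac12\sum_k\pi_{kz}=0$, gives
\begin{equation}\label{eq:ring}
m_{jz}-m_{iz}=\tfrac12\sum_{k\ne i,j}o_z(i,j,k)\,\pi_{kz}.
\end{equation}
In particular, if a directed cycle $W$ passes through $i\to z\to j$ and $k$ is another neighbor of $z$, then
\begin{equation}\label{eq:corner}
m_{iz}(W)=m_{jz}(W),\qquad o_z(j,i,k)=2\bigl(m_{iz}(W)-m_{kz}(W)\bigr).
\end{equation}

\begin{lemma}\label{lem:bias}
There is a number $\lambda_T\in[0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] Each remote cycle can be directed so that $o_z(j,i,k)=\lambda_T$ whenever it passes through $i\to z\to j$ and $k$ is another neighbor of $z$.
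\item[(b)] If $\lambda_T>0$, then two remote cycles so directed traverse their common edges in opposite directions.
\item[(c)] If $G'$ contains a negative triangle, then $\lambda_T=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be a directed remote cycle. Both $T$ and $W$ are induced and nonseparating, so Lemma~\ref{lem:count} applies to $H=T\cup W$. It shows that the distribution of $x(W)$ on $\cL\cap\cS_e$ is the same for all $e$ outside $H$. So $m_e(W)$ is constant for these $e$. By \eqref{eq:corner}, $m_e(W)$ is also constant for $e\in W$. Hence $o_z(j,i,k)$ is a number $\lambda(W)$ depending only on $W$. It changes sign when $W$ is reversed.

Suppose distinct remote cycles $W,W'$ traverse a common edge in the same direction. Follow them to the vertex $z$ where they part, through $i\to z\to j$ and $i\to z\to j'$. Then
\[
\lambda(W)=o_z(j,i,j')=-o_z(j',i,j)=-\lambda(W').
\]
With Lemma~\ref{lem:remote}, this proves (a) and (b).

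Now let $W$ be a negative triangle. By Observation~\ref{obs:tri}(b), $m_e(W)=0$ for $e\in W$. Prescribe $x(T)=\frac12$ and either value of $x(W)$. We have $n_e=M/2$ on the six arcs along which these triangles have value $\frac12$, and $n_e=0$ on their reverses. Lemma~\ref{lem:count} gives $N=M/4$ for both values. So $m_e(W)=0$ also for $e$ outside $H$, and $\lambda(W)=0$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $\lambda_T=0$, then $T$ lies in a $K_4$ and no edge of $T$ lies in a positive triangle.
\end{lemma}

\begin{proof}
By \eqref{eq:ring} and Lemmas~\ref{lem:remote} and~\ref{lem:bias}, all edges $e$ of $G'$ have the same form $m_e=\mu$. Thus $\mu$ vanishes on the edges of $G'$.

By Observation~\ref{obs:tri}(b), $\mu(X)=0$ for every negative triangle $X$ with an edge in $G'$. Also $\mu(X)=0$ for every positive triangle $X$. Indeed, this is clear if $X=G'$, and otherwise we compute $\mu$ from an edge of $G'$ outside $X$.

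The neighbors of $a$ in $G'$ form a path, each edge of which spans a face with $a$. Hence $\mu(az)$ has the same value $\mu_a$ for all these neighbors $z$. Define $\mu_b$ and $\mu_c$ likewise. Every directed triangle $X=abz$ with $z\in V(G')$ then has the same value
\[
\mu(X)=\nu_{ab}:=\mu(ab)+\mu_b-\mu_a .
\]
Defining $\nu_{bc},\nu_{ca}$ cyclically, we have $\nu_{ab}+\nu_{bc}+\nu_{ca}=\mu(T)=\frac12$.

\emph{The values of $\nu$.} Call a vertex of $G'$ \emph{full} if it is adjacent to $a$, $b$ and $c$. A $K_4$ has an even number of negative triangles. So a full vertex spans with $T$ either four negative triangles or exactly two. We claim that, for $X=abz$,
\begin{equation}\label{eq:nu}
\nu_{ab}=\begin{cases}
0&\text{if $X$ is positive},\\
1/4&\text{if $X$ is negative and $z$ is not full},\\
1/6&\text{if $z$ is full and $abz,bcz,caz$ are negative},\\
1/2&\text{if $z$ is full and $bcz,caz$ are positive}.
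\end{cases}
\end{equation}
The first line was shown above, and it implies the last.

For the middle lines, apply Lemma~\ref{lem:count} to $H=G[\{a,b,c,z\}]$, which is allowed since $G'-z$ is connected. Prescribe $x(T)=\frac12$ and $x(X)=-\frac12$. The cycle $b\to c\to a\to z\to b$ then has value $1$. If $z$ is full, the triangles $caz$ and $zbc$ both have value $\frac12$. By Observation~\ref{obs:tri}(b), $n_e=M/2$ on the four arcs of this cycle. Every other arc of $H$ lies on a directed triangle of value $-\frac12$, so it has $n_e=0$. The right side in Lemma~\ref{lem:count} is therefore $\frac M2(\frac43-1)=\frac M6$. The coefficient of $N$ is $\frac43$ if $z$ is not full and $1$ if it is. So $N$ is $M/8$ or $M/6$. As $\nu_{ab}=\frac12-\frac{2N}M$, this proves \eqref{eq:nu}.

\emph{The signs of $\mu_a$ and $\mu_b$.} Suppose that $X=abz$ and $z$ is not full. Let $k$ be a neighbor of $z$ in $G'$. The forms $\pi_{lz}$ satisfy no linear relation other than the one in \eqref{eq:pi}, because $G-z$ is connected. So \eqref{eq:ring} shows that $o_z(k,k',l)=0$ whenever $k'$ is also in $G'$. Consequently
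\[
m_{az}-\mu=\tfrac12\,o_z(k,a,b)\,\pi_{bz}.
\]
Evaluate this on $az$. Since $m_{az}(az)=0$ and $\pi_{bz}(az)<0$, the number $\mu_a$ has the sign of $o_z(k,a,b)$. In the same way, $\mu_b$ has the opposite sign.

By \eqref{eq:corner}, $o_z(k,a,b)=2(m_{bz}(X)-\nu_{ab})$. If $X$ is negative, this equals $-\frac12$. If $X$ is positive, then $\bar X$ is never tight in $\cL$, as it contains $ba$. So $m_{bz}(X)=\frac12$ by Observation~\ref{obs:tri}(a), and $o_z(k,a,b)=1$. We conclude that
\begin{equation}\label{eq:sign}
\mu_a\mu_b<0,\qquad\text{and}\qquad \mu_a>0>\mu_b\ \text{ if $X$ is positive}.
\end{equation}

\emph{Conclusion.} Let $z_{ab},z_{bc},z_{ca}$ be the third vertices of the faces adjacent to $T$. They are distinct, as all degrees are at least $4$. The products $\mu_a\mu_b$, $\mu_b\mu_c$, $\mu_c\mu_a$ cannot all be negative. By \eqref{eq:sign}, one of the three vertices is full, so $T$ lies in a $K_4$. If the four triangles of this $K_4$ are negative, then $\nu_{ab}=\nu_{bc}=\nu_{ca}=\frac16$, and \eqref{eq:nu} finishes the proof.

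Otherwise, by cyclic symmetry, $\nu_{ab}=\nu_{ca}=0$ and $\nu_{bc}=\frac12$. By \eqref{eq:nu}, $z_{bc}$ is full, and all triangles other than $T$ on $ab$ or $ca$ are positive. If $z_{ab}$ were full, then $ca$ would lie in three positive triangles. So $z_{ab}$ is not full, and similarly neither is $z_{ca}$. Now \eqref{eq:sign} gives $\mu_a>0$ from the arc $ab$, and $\mu_a<0$ from the arc $ca$. This is a contradiction.
\end{proof}

\section{Signed graphs with circular chromatic number 6}\label{sec:six}

We distinguish whether or not two positive triangles of the critical graph $\widehat G$ share an edge. These triangles need not be faces.

\subsection{Adjacent positive triangles}

\begin{proposition}\label{prop:adjacent}
If two positive triangles share an edge, then the positive triangles of $\widehat G$ form a triangulation of the projective plane whose graph is $G$.
\end{proposition}

\begin{proof}
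Let $R$ be the set of positive triangles that can be reached from these two by crossing shared edges. By Observation~\ref{obs:tri}(a), each member of $R$ is the tight cycle of some state. Flipping an edge that it shares with another member makes that member the tight cycle.

Suppose first that every edge of every member of $R$ lies in two positive triangles. Then a ring that contains one state with tight cycle in $R$ consists of such states. By Lemma~\ref{lem:ring}, $R$ covers every edge twice, and its members at each vertex form a single cycle. So $R$ contains all positive triangles and is a closed connected surface. Its Euler characteristic is $n-\frac13|E(G)|=1$, as required.

Suppose now that some member $pqz$ has an edge $pq$ in no other positive triangle. It shares another edge, say $pz$, with a member $pzy$. We reach a contradiction in four steps.

\emph{Step 1. There is a negative face $T$ sharing an edge with a member of $R$, and there is $X\in R$ with at most one vertex in $T$.}

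If some negative face $pqw$ has $w\ne y$, take it as $T$, with $X=pzy$. Otherwise the two faces on $pq$ are $pqz$ and $pqy$. As $q$ has degree at least $4$, the second face $qzw$ on $qz$ has $w\ne p,y$. If it is positive, take $T=pqy$ and $X=qzw$. If it is negative, take $T=qzw$ and $X=pzy$.

\emph{Step 2. We have $\lambda_T=1$.}

The triangle $X$ is tight in at most one direction in $\cL$. Otherwise, flip along a shortest chain in $R$ from $X$ to a triangle containing an edge of $T$. No edge of $T$ is flipped. We obtain states of $\cL$ in which that edge is tight in both directions, contrary to Observation~\ref{obs:tri}(b).

Write $X=uvw$ with $u,v\in V(G')$. By Observation~\ref{obs:tri}(a), every ring at $v$ in $\cL$ flips $uv$ and $wv$ consecutively. By the previous paragraph, the order is always the same. So $|o_v(u,w,k)|=1$ for every other neighbor $k$ of $v$. Applying Lemma~\ref{lem:bias}(a) to a remote cycle through $uv$ gives $\lambda_T=1$.

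\emph{Step 3. We have $M=2$.}

Direct the remote cycles as in Lemma~\ref{lem:bias}. If one of them passes through $i\to v\to j$, then every ring at $v$ in $\cL$ flips $iv$ immediately after $jv$. Hence a state of $\cL$ whose tight cycle contains an arc of a remote cycle $W$ has tight cycle $W$.

Let $e$ be such an arc, let $x,x'\in\cL\cap\cS_e$, and put $\Delta=x-x'$. Flipping the same arc in both states preserves $\Delta$. By Lemmas~\ref{lem:remote} and~\ref{lem:bias}(b), we can move their common tight cycle to any remote cycle. So $\Delta$ vanishes on the edges of $G'$. By Observation~\ref{obs:tri}, it also has value $0$ on every triangle with an edge in $G'$. Since $X$ has such an edge, we can further move the common tight cycle to $X$, and then to any member of $R$. So $\Delta$ vanishes on all edges of members of $R$.

Write $T=abc$, where $ab$ lies in a member of $R$. As in Lemma~\ref{lem:zero}, $\Delta$ is constant on the arcs from a given vertex of $T$ to $G'$. The constants at $a$ and $b$ are $0$, and $\Delta(ab)=0$. Now $\Delta$ is harmonic. The condition at a neighbor of $c$ in $G'$ shows that the constant at $c$ is $0$. The conditions at $a$ and $b$ then give $\Delta(ca)=\Delta(bc)=0$. Thus $x=x'$, and $M/2=|\cL\cap\cS_e|=1$.

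\emph{Step 4. The contradiction.}

Each vertex of $G'$ now has exactly one ring in $\cL$. Every state of $\cL$ is on one of these rings, and the rings at adjacent vertices share a state. So $\cL$ is connected under flips, and so is $-\cL$. Flipping an arc of $T$ joins these two sets. Hence $\cS$ is connected under flips.

Only one positive triangle contains $pq$. So on one side of a flip of $pq$ we find a state $x$ whose tight cycle $C$ is not a triangle. Put $t=x(C)=|C|/3\ge2$. For each $f\in C$ we have $\cS_f=\{x,-x^f\}$. Thus a flip of an edge of $C$ changes the value on $C$ between $t$ and $t-1$, or between $1-t$ and $-t$. Other flips preserve that value. Its sign therefore never changes, and $x$ cannot be joined to $-x$.
\end{proof}

\subsection{Edge-disjoint positive triangles}

\begin{proposition}\label{prop:K6}
If no two positive triangles share an edge, then $\widehat G$ is switching equivalent to $(K_6,-)$.
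\end{proposition}

\begin{proof}
We first show that there is no positive triangle. Suppose $P=p_1p_2p_3$ is one. No vertex is adjacent to all of $P$, since the resulting $K_4$ would contain a second positive triangle. Let $T=p_1p_2u$ be any face other than $P$ on $p_1p_2$. It is negative. By Lemmas~\ref{lem:zero} and~\ref{lem:bias}(c), $T$ meets every negative triangle.

Delete $p_1$ and $p_2$ from the cycle of neighbors around $p_3$. This leaves one or two paths, none containing $u$. Each runs from a neighbor of $p_1$ to a neighbor of $p_2$, so it has an edge. Each of its edges spans with $p_3$ a face disjoint from $T$, which must be positive. Two such faces cannot be consecutive. So each path is a single edge $vw$, where $v$ is adjacent to $p_1$ and $w$ to $p_2$.

The other face on $vw$ is negative, so its third vertex is in $T$. That vertex is not $p_1$ or $p_2$, since neither $w$ nor $v$ is adjacent to all of $P$. So it is $u$. This holds for every choice of $T$. Hence only one face on $p_1p_2$ differs from $P$, and $P$ is a face. By symmetry, the triangles
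\[
P,\quad p_1p_2u,\quad p_1p_3v,\quad p_2p_3w,\quad p_1uv,\quad p_2uw,\quad p_3vw,\quad uvw
\]
are all faces. They form a sphere, a contradiction.

So all triangles are negative. Take adjacent faces $T=abc$ and $abz$. If $z$ is not adjacent to $c$, then some face at $z$ is disjoint from $T$, and $\lambda_T=0$. Either way, using Lemma~\ref{lem:zero}, $G$ contains a $K_4$. Its four triangles cannot all be faces, so one of them is one-sided.

The cycle space is thus generated by negative triangles. Hence a cycle is negative exactly when it is odd, and $\widehat G$ is switching equivalent to $(G,-)$. It follows that $\chi(G)\ge6$. A projective-planar graph without $K_6$ is $5$-colorable \cite{AH}. So $G$ contains $K_6$, and equals it by criticality.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:main}
Let $\widehat G$ be a signed simple graph embeddable in the projective plane. Then $\chi_c(\widehat G)\le6$. Equality holds if and only if $\widehat G$ has a subgraph that
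\begin{itemize}
\item is switching equivalent to $(K_6,-)$, or
\item is unbalanced and can be embedded as a triangulation of the projective plane with all faces positive.
\end{itemize}
\end{theorem}

\begin{proof}
The bound follows from Corollary~\ref{cor:arb} with $\rho=3$. Both kinds of subgraph have $\chi_c=6$, the second by \cite{NPW} or Theorem~\ref{thm:exact}. Conversely, if $\chi_c(\widehat G)=6$, then $\widehat G$ has a critical subgraph. This subgraph is unbalanced, since balanced graphs have $\chi_c=2$. Apply Propositions~\ref{prop:adjacent} and~\ref{prop:K6}.
\end{proof}

\begin{corollary}\label{cor:alg}
One can decide in polynomial time whether a signed simple graph on the projective plane has circular chromatic number $6$.
\end{corollary}

\begin{proof}
While some contractible triangle has vertices inside its disc, delete those vertices. By Lemma~\ref{lem:triangle}, this does not change the answer. Let $\widehat G_0$ be the result. If $\chi_c(\widehat G_0)=6$, then a critical subgraph of $\widehat G_0$ is a triangulation whose faces contain no further vertices. So it equals $\widehat G_0$.

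By Propositions~\ref{prop:adjacent} and~\ref{prop:K6}, the answer is yes exactly in two cases. Either $\widehat G_0$ is switching equivalent to $(K_6,-)$, or it is unbalanced and its positive triangles form a triangulation of the projective plane with graph $G_0$. Both conditions can be checked in polynomial time.
\end{proof}

\section{Remarks}

Corollary~\ref{cor:arb} and Euler's formula give $\chi_c\le\frac{2k}{k-2}$ for every signed projective-planar graph of girth at least $k$. Theorem~\ref{thm:exact} determines when equality holds for every $k$ if all faces are positive. Theorem~\ref{thm:main} determines it for every signature if $k=3$. We have not proved their common generalization, because Lemmas~\ref{lem:conn} and~\ref{lem:zero} rely on triangular faces.

If $k=3t$, one example of equality is obtained by replacing each edge of $(K_6,-)$ with a negative path of length $t$. This divides the optimum in Observation~\ref{obs:form} by $t$.

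\begin{problem}
Let $k\ge4$, and let $\widehat G$ be a signed projective-planar graph of girth at least $k$ with $\chi_c(\widehat G)=\frac{2k}{k-2}$. Must $\widehat G$ contain, up to switching, this subdivision of $(K_6,-)$ or an unbalanced subgraph with a projective embedding whose faces are all positive $k$-cycles?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AH} M.~O. Albertson and J.~P. Hutchinson. The three excluded cases of Dirac's map-color theorem. \emph{Ann. New York Acad. Sci.} 319 (1979).
\bibitem{AGMOS} A.~Asadpour, M.~X. Goemans, A.~M\k{a}dry, S.~Oveis Gharan and A.~Saberi. An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem. \emph{Oper. Res.} 65 (2017).
\bibitem{DGMVZ} M.~DeVos, L.~Goddyn, B.~Mohar, D.~Vertigan and X.~Zhu. Coloring-flow duality of embedded graphs. \emph{Trans. Amer. Math. Soc.} 357 (2005).
\bibitem{E} J.~Edmonds. Matroids and the greedy algorithm. \emph{Math. Programming} 1 (1971).
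\bibitem{GT} J.~Gimbel and C.~Thomassen. Coloring graphs with fixed genus and girth. \emph{Trans. Amer. Math. Soc.} 349 (1997).
\bibitem{GV} L.~Goddyn and J.~Verdian-Rizi. Manuscript on the circular chromatic number of even-faced projective plane graphs (cited from memory; not used in any proof).
\bibitem{J} A.~Jafari. The modular Nash--Williams theorem. arXiv:2610.07034, 2026.
\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.
\bibitem{N} R.~Naserasr. Jaeger conjecture and Jaeger--Zhang conjecture. arXiv:2611.08862, 2026.
\bibitem{NPW} R.~Naserasr, C.~Pujol and L.~Wang. Winding number and circular coloring. arXiv:2606.25644, 2026.
\bibitem{NWZ} R.~Naserasr, Z.~Wang and X.~Zhu. Circular chromatic number of signed graphs. \emph{Electron. J. Combin.} 28(2) (2021).
\bibitem{T} W.~T. Tutte. How to draw a graph. \emph{Proc. London Math. Soc.} 13 (1963).
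\bibitem{WZ} L.~Wang and H.~Zhou. A planar signed graph with circular chromatic number five. arXiv:2610.34118, 2026.
\bibitem{Y} D.~A. Youngs. 4-chromatic projective graphs. \emph{J. Graph Theory} 21 (1996).
\end{thebibliography}

\end{document}
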